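\documentclass{article}

\title{The maximum modulus of a trigonometric quadrinomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Not}{Notation}
\newtheorem{ep}[thm]{Extremal problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{$(\alph{enumi})$}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm i}
\newcommand{\ei}[1]{\mathrm e^{\iu #1}}
\newcommand{\emi}[1]{\mathrm e^{-\iu #1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\SR}{S_{\mathbb R}}
\newcommand{\SC}{S_{\mathbb C}}
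\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\maketitle

\begin{abstract}
  Neuwirth proved that the maximum modulus of a trigonometric trinomial
  decreases strictly as the arguments of its Fourier coefficients move into
  opposition. As a function of the arguments, it therefore has a single local
  minimum up to symmetry. We show that this property extends to four
  frequencies, for all moduli, if and only if the spectrum is not an affine
  image of a set $\{0,2,2k,l\}$ with $l$ odd. We also show that real signs
  give the minimum for all moduli only if there are at most three frequencies.
  Finally, we answer a question of Neuwirth: the complex and real
  unconditional constants of a set of four integers may differ, and their
  quotient has supremum $\pi/2$ over all finite sets of integers.
\end{abstract}

\section{Introduction}

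Let $\Lambda=\{\la_0,\dots,\la_{n-1}\}$ be a set of $n\ge3$ integers and let
$\T=\R/2\pi\Z$. With positive \emph{moduli} $r=(r_j)$ and \emph{arguments}
$t=(t_j)\in\T^n$ we associate a trigonometric polynomial with spectrum
$\Lambda$ and its maximum modulus:
\begin{equation*}
  T(x)=\sum_{j=0}^{n-1}r_j\ei{(t_j+\la_jx)},\qquad M(t)=\max_x\abs{T(x)}.
\end{equation*}
We are concerned with the following problem, mainly for \emph{quadrinomials},
that is, for $n=4$.

\begin{ep}[Complex Mandel$'$shtam problem]
  \label{problem}
  Given $\Lambda$ and $r$, determine the arguments $t$ for which $M(t)$ is least.
\end{ep}

The function $M$ is unchanged if $T(x)$ is replaced by a rotation
$\ei\alpha T(x)$, a translation $T(x+v)$ or the conjugate $\overline{T(-x)}$.
It is thus a function on the quotient $X$ of $\T^n$ by these operations. We
call $t$ \emph{symmetric} if a rotation and a translation make all the
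coefficients of $T$ real.

If $n=3$, then $X$ is a segment $0\le\tau\le\pi$. Its ends are the two
symmetric classes, and $\tau=0$ corresponds to positive coefficients. The main
theorem of Neuwirth \cite[Theorem~1.4]{ne08} asserts that $M$ is a strictly
decreasing function of $\tau$. This contains two statements that make sense
for every $n$:
\begin{itemize}
\item $M$ has exactly one local maximum point and exactly one local minimum
  point on $X$ (on a segment, this is equivalent to strict monotonicity);
\item Problem~\ref{problem} is solved by real signs that do not depend on the
  moduli.
\end{itemize}

If $n=4$, then $X$ is a sphere. Whether the first statement survives turns out
to depend on the arithmetic of the spectrum. Let us call $\Lambda$
\emph{exceptional} if it is the image, under a nonconstant affine map, of a set
\begin{equation}
  \label{exc}
  \{0,\,2,\,2k,\,l\}\qquad\text{with $k\ge2$ an integer and $l$ an odd integer.}
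\end{equation}
For instance, $\{0,1,2,4\}$ is exceptional, whereas $\{0,1,2,3\}$ and
$\{0,1,3,4\}$ are not. Here is our main theorem.

\begin{thm}
  \label{main}
  Let $\Lambda$ have three or four elements.
  \begin{enumerate}
  \item Suppose that $\Lambda$ is not exceptional. Whatever the moduli, $M$ has
    exactly one local maximum point and exactly one local minimum point on
    $X$, and the sets $\{M\le c\}\subset X$ are connected.
    Problem~\ref{problem} thus has a unique solution in $X$. It can be reached
    from any other point by a path along which $M$ decreases strictly.
  \item If $\Lambda$ is exceptional, the same holds provided that no modulus
    exceeds the one attached to $l$; for instance, if all moduli are equal.
  \item For every exceptional $\Lambda$, there are moduli for which
    Problem~\ref{problem} has two distinct solutions in $X$, and moduli for
    which $M$ has a strict local minimum that is not global.
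  \end{enumerate}
\end{thm}

Although Problem~\ref{problem} is not convex, the proof shows that the
necessary condition of first order for a minimax, due to Chebotar\"ev
\cite{ch43}, is sufficient outside the four symmetric classes.

\begin{thm}
  \label{criterion}
  Let $n=4$, let $\Lambda$ and $r$ be as in Theorem~\ref{main}\,$(a)$ or
  $(b)$, and suppose that $t$ is not symmetric. Then $t$ solves
  Problem~\ref{problem} if and only if there is a probability measure $\mu$,
  carried by at most three maximum modulus points of $T$, such that
  $\int\ei{(t_j+\la_jx)}\overline{T(x)}\,\mathrm d\mu(x)$ is real for every $j$.
\end{thm}

The second statement in Neuwirth's theorem characterises trinomials.

\begin{thm}
  \label{signs}
  Let $\Lambda$ have at least four elements. There is a nonempty open set of
  moduli for which no choice of real signs solves Problem~\ref{problem}.
  Moreover, no choice of arguments solves it for all moduli.
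\end{thm}

Let $\SC(\Lambda)$ and $\SR(\Lambda)$ be the complex and the real
\emph{unconditional constant} of $\Lambda$. They are the largest factors by
which the maximum modulus of a polynomial with spectrum in $\Lambda$ can grow
when its coefficients are multiplied by unimodular numbers, respectively by
$\pm1$; the first is the Sidon constant. Neuwirth deduced from his theorem that
they are equal if $n=3$. He asked whether they can ever differ
\cite[Section~6]{ne01}, \cite[Section~11]{ne08}, and the question is left
undecided in \cite{ne26}. Seigner \cite{se97} proved that
$\SC\le(\pi/2)\SR$ for every basis.

\begin{thm}
  \label{constants}
  \begin{enumerate}
  \item There are sets of four integers with $\SR(\Lambda)<\SC(\Lambda)$.
  \item The supremum of $\SC(\Lambda)/\SR(\Lambda)$ over all finite sets of
    integers is $\pi/2$.
  \end{enumerate}
\end{thm}

For the history of Problem~\ref{problem}, see \cite{dm74,ne08}. Its real
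counterpart is known in signal processing as crest factor minimisation
\cite{bo86}. The closest work on quadrinomials is Neuwirth's study
\cite{ne26} of the Sidon constant of $\{0,1,2,3\}$, in which only the sum of
the moduli is prescribed. For trinomials, the effect of a change of sign on
$L^p$ norms has been studied recently in \cite{pa26}. We know of no earlier
uniqueness theorem for Problem~\ref{problem} with four frequencies and
arbitrary moduli. For $n\ge5$, our information on uniqueness is only partial:
see Remark~\ref{five}.

The article is organised as follows. Section~\ref{sec:arg} collects general
facts on $M$. Sections~\ref{sec:stat} to~\ref{sec:cot} prove that a stationary
point that is not symmetric is a strict local minimum. A mountain pass argument
then yields Theorems~\ref{main}\,$(a,b)$ and~\ref{criterion} in
Section~\ref{sec:unique}. Section~\ref{sec:exc} treats the exceptional spectra,
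and Sections~\ref{sec:signs} and~\ref{sec:const} contain the proofs of
Theorems~\ref{signs} and~\ref{constants}.

\begin{Not}
  We write $V\subset\R^n$ for the plane spanned by $(1,\dots,1)$ and
  $(\la_0,\dots,\la_{n-1})$, and $H$ for its image in $\T^n$, a
  two-dimensional subtorus. For $\theta\in\T^n$ and $u\in\R^n$, we put
  \begin{equation*}
    \varphi(\theta)=\sum r_j\cos\theta_j,\qquad
    a(\theta)=(r_j\sin\theta_j)_j,\qquad
    Q_\theta(u)=\sum r_ju_j^2\cos\theta_j,
  \end{equation*}
  so that
  $\varphi(\theta+u)=\varphi(\theta)-a(\theta)\cdot u-Q_\theta(u)/2+O(\abs u^3)$.
  Local extrema are not assumed to be strict unless we say so.
\end{Not}

\section{The maximum modulus as a function of the arguments}
\label{sec:arg}

As $\abs{T(x)}=\max_\alpha\re(\ei\alpha T(x))$, we have
\begin{equation*}
  M(t)=\max\{\varphi(\theta):\theta\in t+H\}.
\end{equation*}
We call the points $\theta$ that realise this maximum the \emph{peaks} of $t$.
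They are the points $(t_j+\la_jx-\arg T(x))_j$ with $x$ a maximum modulus point
of $T$. At a peak,
\begin{equation}
  \label{peak}
  a(\theta)\in V^\perp\qquad\text{and}\qquad Q_\theta\ge0\text{ on }V.
\end{equation}
Since the frequencies are distinct,
\begin{equation}
  \label{three}
  \text{a nonzero vector of $V^\perp$ has at least three nonzero coordinates.}
\end{equation}

We regard $M$ as an even function on the torus $\T^n/H$; strictness of a local
minimum refers to this torus. The space $X$ is its quotient by $t\mapsto-t$.
The symmetric classes are the finitely many solutions of $2t\in H$. An affine
change of the frequencies does not affect $V$, $H$ or $M$.

\begin{lem}
  \label{max}
  The class of $0$ is the only local maximum point of $M$.
\end{lem}

\begin{proof}
  Let $t\notin H$ and represent a peak by $\theta\in[-\pi,\pi]^n$. If
  $0\le s<1$, then $M(s\theta)\ge\varphi(s\theta)>\varphi(\theta)=M(t)$.
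\end{proof}

\begin{rem}
  \label{trinomial}
  A continuous function on $[0,\pi]$ whose only local maximum point is $0$
  decreases strictly. Lemma~\ref{max} therefore gives back Neuwirth's theorem,
  that is, the case $n=3$ of Theorem~\ref{main}.
\end{rem}

Let $K(t)\subset V^\perp$ be the convex hull of the vectors $a(\theta)$, where
$\theta$ runs over the peaks of $t$. It is compact. We say that $t$ is
\emph{stationary} if $0\in K(t)$. The next lemma adapts the usual conditions of
first and second order for a minimax \cite{ch43,dm74}.

\begin{lem}
  \label{test}
  Let $n=4$.
  \begin{enumerate}
  \item If $t$ is not stationary, there are $w\in V^\perp$ and $c,s_0>0$ such
    that $M(t'+sw)\le M(t')-cs$ for all $t'$ near $t$ and $0\le s\le s_0$.
  \item If $0$ is interior to $K(t)$ in the plane $V^\perp$, then $t$ is a
    strict local minimum.
  \item Let $\theta$ and $\theta'$ be peaks of $t$ with $a(\theta)\ne0$ and
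    $pa(\theta)+qa(\theta')=0$, where $p,q>0$. Then $t$ is a strict local
    minimum if there are $u,u'\in\R^4$ with
    \begin{equation}
      \label{goal}
      u-u'\in V,\qquad a(\theta)\cdot u=0,\qquad
      pQ_\theta(u)+qQ_{\theta'}(u')<0.
    \end{equation}
  \end{enumerate}
\end{lem}

\begin{proof}
  $(a)$. Choose $w$ and $c>0$ such that $a(\theta)\cdot w>2c$ at every peak of
  $t$. By compactness, this remains true at every peak $\theta$ of a nearby
  point $t''$. Then $M(t''-sw)\ge\varphi(\theta-sw)\ge M(t'')+cs$ for small
  $s\ge0$, uniformly in $t''$.

  $(b)$. For $w\in V^\perp$ we have
  $M(t+w)\ge M(t)+\max_{a\in K(t)}(-a\cdot w)-O(\abs w^2)$.

  $(c)$. Put $a=a(\theta)$. By~\eqref{peak}, $a\cdot u'=0$ and $u\notin V$, so
  that $u$ and $a$ form a basis of $\R^4/V$. Evaluating $\varphi$ at
  $\theta+su+ya$ and at $\theta'+su'+ya$, we find that $M(t+su+ya)-M(t)$ is at
  least
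  \begin{equation*}
    \max\Bigl(-y\abs a^2-\frac{s^2}2Q_\theta(u),\
    \frac pqy\abs a^2-\frac{s^2}2Q_{\theta'}(u')\Bigr)+o(\abs y+s^2).
  \end{equation*}
  The maximum is positive if $s=0\ne y$. It is also positive if $s\ne0$, as
  one sees by combining its two entries with weights $p$ and $q$. By
  homogeneity, it is at least a positive multiple of $\abs y+s^2$.
\end{proof}

\begin{lem}
  \label{generic}
  Let $n=4$. Almost all moduli are \emph{generic} in the following sense: the
  set of peaks of each symmetric class has the form $\{\theta,-\theta\}$, and
  $Q_\theta$ is nondegenerate on $V$ for every $\theta\in\{0,\pi\}^4$.
\end{lem}

\begin{proof}
  For fixed $t$, $M(t)$ is a convex function of $r$ and hence differentiable
  almost everywhere. At a point of differentiability, its gradient equals
  $(\cos\theta_j)_j$ for every peak $\theta$. Two peaks then satisfy
  $\theta'_j=\pm\theta_j$ for each $j$, so that $a(\theta)+a(\theta')$ and
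  $a(\theta)-a(\theta')$ have disjoint supports. One of these vectors vanishes
  by~\eqref{three}, and $\theta'=\pm\theta$. The second condition only excludes
  the zeroes of the polynomials $\sum_{i<j}\pm r_ir_j(\la_i-\la_j)^2$.
\end{proof}

\section{The stationary points of the maximum modulus}
\label{sec:stat}

This section and the next two are devoted to the following result.

\begin{prp}
  \label{key}
  Let $n=4$ and let $\Lambda$ and $r$ be as in Theorem~\ref{main}\,$(a)$ or
  $(b)$. Every stationary point that is not symmetric is a strict local
  minimum.
\end{prp}

Let $t$ be such a point. No peak satisfies $a(\theta)=0$, because it would lie
in $\{0,\pi\}^4$. By Lemma~\ref{test}\,$(b)$, we may suppose that a line through
$0$ supports $K(t)$. This line contains vectors $a(\theta)$ and $a(\theta')$ on
opposite sides of $0$. There are thus two peaks with
\begin{equation*}
  pa(\theta)+qa(\theta')=0,\qquad p\ge q>0,\qquad p+q=1.
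\end{equation*}
It suffices to solve~\eqref{goal}.

\begin{lem}
  If $p=q$, then~\eqref{goal} has a solution.
\end{lem}

\begin{proof}
  We have $\sin\theta'_j=-\sin\theta_j$ for every $j$. Let $J$ be the set of
  indices with $\cos\theta'_j=-\cos\theta_j\ne0$. It is not empty, for
  otherwise $\theta'=-\theta$ and $t$ would be symmetric. As
  $\varphi(\theta)=\varphi(\theta')$, we have $\sum_{j\in J}r_j\cos\theta_j=0$,
  and $J$ has at least two elements. Choose $u'\ne0$ supported by two of them
  and orthogonal to $a(\theta)$. By~\eqref{three}, there is $h\in V$ with
  $\sum r_ju'_jh_j\cos\theta_j<0$. As $Q_\theta(u')+Q_{\theta'}(u')=0$, we may
  take $u=u'+\eps h$ with $\eps>0$ small.
\end{proof}

From now on, $p>q$. Put $\delta=p-q$ and $\kappa=4pq=1-\delta^2$. Choose
$\beta_j\in[-\pi/2,\pi/2]$ with $\theta_j-\theta'_j=2\beta_j$ modulo $2\pi$, and
write $s_j=\sin\beta_j$ and $c_j=\cos\beta_j$. The numbers
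\begin{equation*}
  \rho_j=p\ei{\theta_j}+q\ei{\theta'_j}
\end{equation*}
are real. Taking moduli, or multiplying by $\emi{\theta_j}$ and by
$\emi{\theta'_j}$, we get
\begin{equation}
  \label{trig}
  \begin{gathered}
    \rho_j^2=1-\kappa s_j^2=c_j^2+\delta^2s_j^2>0,\qquad
    \rho_j\sin\theta_j=2qs_jc_j,\\
    \rho_j\cos\theta_j=1-2qs_j^2,\qquad
    \rho_j\cos\theta'_j=1-2ps_j^2=(\rho_j^2-\delta)/(2q).
  \end{gathered}
\end{equation}
Let
\begin{equation*}
  \xi_j=\kappa s_j^2/\rho_j^2,\qquad
  d_j=r_j\rho_j\xi_j=r_j(1/\rho_j-\rho_j).
\end{equation*}
Note that $\xi_j$ is a strictly increasing function of $\abs{\beta_j}$. Consider
a vector $h\in V$ such that $h_j=0$ whenever $\beta_j=0$. Put
$z_j=h_j\cot\beta_j$, with $z_j=1$ if $\beta_j=0$. The equations
$\varphi(\theta)=\varphi(\theta')$ and $a(\theta)\cdot h=0$ read
\begin{equation}
  \label{moments}
  \sum d_j=0,\qquad\sum d_jz_j=0.
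\end{equation}

By~\eqref{three}, at least three indices satisfy $0<\abs{\beta_j}<\pi/2$. Hence
at least three of the $d_j$ are nonzero, and one is negative. If two of the
$\rho_j$ are negative, a nonzero vector $u=u'$ supported by these two indices
and orthogonal to $a(\theta)$ solves~\eqref{goal}. After renumbering, we may
therefore suppose that
\begin{equation}
  \label{one}
  \rho_0<0<\rho_j\quad\text{and}\quad0\le d_j<-d_0\qquad(j=1,2,3).
\end{equation}

\begin{lem}
  \label{form}
  System~\eqref{goal} has a solution if, for some $h$ as above and some
  $b\in\R$,
  \begin{equation*}
    \Psi(h,b):=\sum d_j\bigl(z_j^2-h_j^2+\xi_j(z_j-b)^2\bigr)<0.
  \end{equation*}
\end{lem}

\begin{proof}
  Let $v$ be orthogonal to $a(\theta)$, that is,
  $\sum r_js_jc_jv_j/\rho_j=0$. Put $u=v+2qh$ and $u'=v-2ph$, and let
  $g_j=s_jh_j+bc_j/\delta^2$ and $v_j^*=-\kappa\delta s_jg_j/\rho_j^2$.
  By~\eqref{trig},
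  \begin{align*}
    pQ_\theta(u)+qQ_{\theta'}(u')
    &=\sum r_j\Bigl(\rho_jv_j^2+\frac{2\kappa\delta s_jg_j}{\rho_j}v_j
      +\frac{\kappa(c_j^2-\delta^2s_j^2)}{\rho_j}h_j^2\Bigr)\\
    &=\sum r_j\rho_j(v_j-v_j^*)^2
      +\sum d_j\bigl(z_j^2-\delta^2h_j^2-\kappa\delta^2g_j^2/\rho_j^2\bigr);
  \end{align*}
  in the first line, the terms containing $b$ add up to zero. The identity
  \begin{equation*}
    \delta^2g_j^2+(c_jh_j-bs_j)^2=\rho_j^2(h_j^2+b^2/\delta^2)
  \end{equation*}
  and $\sum d_j=0$ show that the last sum is $\Psi(h,b)$.

  Now choose $(\sigma,\omega)\ne(0,0)$ such that $v=\sigma v^*+(\omega,0,0,0)$
  is orthogonal to $a(\theta)$, and apply the above with $(\sigma h,\sigma b)$
  in place of $(h,b)$. The result is $r_0\rho_0\omega^2+\sigma^2\Psi(h,b)<0$.
\end{proof}

If $\abs{\beta_j}<\abs{\beta_0}$ for $j=1,2,3$, then
$\Psi(0,1)=\sum d_j(\xi_j-\xi_0)<0$ and we are done. We may thus suppose that
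$\abs{\beta_1}\ge\abs{\beta_0}$. Then $0<\abs{\beta_0}<\pi/2$, because $d_0\ne0$
and at most one $\abs{\beta_j}$ equals $\pi/2$. The two expressions for $d_j$
and the inequality $d_1<-d_0$ give
\begin{equation}
  \label{small}
  0<\rho_1\le\abs{\rho_0}<1,\qquad r_1\rho_1<r_0\abs{\rho_0},\qquad r_1<r_0.
\end{equation}

\section{Location of the two peaks}
\label{sec:loc}

We now use the fact that $\theta$ and $\theta'$ maximise $\varphi$ on the whole
coset $t+H$. This is where the arithmetic of $\Lambda$ intervenes. After an
affine change, we may suppose that $\la_3=0$, that $\la_2=m>0$ and that
$\gcd(\la_0,\la_1,m)=1$.

\begin{lem}
  \label{location}
  \begin{enumerate}
  \item The integer $m$ divides $\la_0$, and $m\ne2$. If $m\ge3$, then
    $\abs{\beta_1}\le\pi/m$.
  \item We have $\abs{\beta_2}<\abs{\beta_0}$ and $\abs{\beta_3}<\abs{\beta_0}$.
  \item The vector $h\in V$ with $h_2=\beta_2$ and $h_3=\beta_3$ satisfies
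    $h_0=\beta_0$ and $h_1\in\beta_1+(\pi/m)\Z$.
  \end{enumerate}
\end{lem}

\begin{proof}
  $(a)$. The elements of $H$ whose last two coordinates vanish form the finite
  group $\Gamma=\{(2\pi\nu\la_j/m)_j:\nu\in\Z\}$. Suppose that $m$ does not
  divide $\la_0$. Comparing $\varphi(\theta)$ with the mean of $\varphi$ on
  $\theta+\Gamma$ gives $r_0\cos\theta_0+\epsilon r_1\cos\theta_1\ge0$, where
  $\epsilon=0$ if $m$ divides $\la_1$ and $\epsilon=1$ otherwise. The same
  holds for $\theta'$. Hence $r_0\rho_0+\epsilon r_1\rho_1\ge0$, contrary
  to~\eqref{small}.

  Thus $m$ divides $\la_0$ and is prime to $\la_1$. If $m=2$, then $\Lambda$
  has the form~\eqref{exc}, after the reflection $\la\mapsto2-\la$ if
  necessary, and the modulus attached to $l$ is $r_1<r_0$. Our hypothesis
  excludes this. Finally, $\Gamma$ shifts the coordinate of index $1$ by any
  multiple of $2\pi/m$ and fixes the others. Therefore $\theta_1$ and
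  $\theta'_1$ lie in $[-\pi/m,\pi/m]$, which gives the bound on $\beta_1$.

  $(b)$. Suppose that $\abs{\beta_2}\ge\abs{\beta_0}$. The first argument in
  $(a)$, with the indices $1$ and $2$ exchanged, shows that $\la_1$ also divides
  $\la_0$. So $\abs{\la_1}$ and $\abs{\la_2}$ are at most $\abs{\la_0}$, and one
  of them is smaller because the frequencies are distinct. Moreover
  $(r_1\rho_1+r_2\rho_2)\xi_0\le d_1+d_2\le r_0\abs{\rho_0}\xi_0$. It follows
  that
  \begin{equation*}
    pQ_\theta(\la)+qQ_{\theta'}(\la)=\sum r_j\rho_j\la_j^2<0
  \end{equation*}
  for $\la=(\la_j)\in V$, contrary to~\eqref{peak}. The indices $2$ and $3$ play
  the same part, up to the normalisation.

  $(c)$. The vector $2(\beta_j-h_j)_j$ defines an element of $\Gamma$. This
  gives the claim on $h_1$, and $h_0\in\beta_0+\pi\Z$. Suppose that
  $h_0\ne\beta_0$, and follow the path $\theta'+2sh$, $0\le s\le1$, from
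  $\theta'$ to $\theta$.

  For $j\ne1$, the shorter arc between $\theta'_j$ and $\theta_j$ has length
  less than $\pi$ and contains $\arg\rho_j$. For $j=2,3$, the coordinate of
  index $j$ runs along this arc, so that its cosine stays at least
  $\min(\cos\theta_j,\cos\theta'_j)=\cos\theta'_j$. The coordinate of index $0$
  covers the complementary arc and therefore passes through $0$. At that
  moment, $\varphi-\varphi(\theta')$ is at least
  \begin{equation*}
    r_0(1-\cos\theta'_0)-r_1(1+\cos\theta'_1).
  \end{equation*}
  By~\eqref{trig}, $\cos\theta'_j=(\rho_j-\delta/\rho_j)/(2q)$, so
  that~\eqref{small} yields $\cos\theta'_1\le-\cos\theta'_0$. The displayed
  quantity is thus at least $(r_0-r_1)(1-\cos\theta'_0)$, which is positive
  because $\sin\theta'_0\ne0$. This is impossible, as $\theta'$ is a peak.
\end{proof}

\section{The sign of the second variation}
\label{sec:cot}

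We shall need the following estimates for the cotangent.

\begin{lem}
  \label{cot}
  Define $A$ on $[0,1]$ by $A(\gamma\cot\gamma)=\gamma^2$ for
  $0\le\gamma\le\pi/2$. Then
  \begin{equation*}
    -6/5\le A''(z)\le0\qquad\text{and}\qquad\max(1,3z)\le-A'(z)\le3.
  \end{equation*}
\end{lem}

\begin{proof}
  The inverse function is $z(A)=1-2\sum_{\nu\ge1}A/(\nu^2\pi^2-A)$. Hence
  \begin{equation*}
    -z'(A)=\sum_{\nu\ge1}\frac{2\nu^2\pi^2}{(\nu^2\pi^2-A)^2},\qquad
    -z''(A)=\sum_{\nu\ge1}\frac{4\nu^2\pi^2}{(\nu^2\pi^2-A)^3},
  \end{equation*}
  with values $1/3$ and $2/45$ at $A=0$. Put $w=\pi^2/(\pi^2-A)\ge1$. Then
  $0<-z''\le2w^3/45$ and $-z'\ge1/3+2(w^2-1)/\pi^2\ge w/3$. So $A''=-z''/z'^3$
  lies in $[-6/5,0]$. As $A'(1)=-3$, we get $3-\frac65(1-z)\le-A'(z)\le3$.
\end{proof}

Let $h$ be given by Lemma~\ref{location}\,$(c)$. For $j\ne1$ we have
$z_j=\beta_j\cot\beta_j$, so that
\begin{equation*}
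  h_j^2=A(z_j),\qquad\tan^2\beta_j=\frac{A(z_j)}{z_j^2},\qquad
  \xi_j=\xi(z_j),\quad\text{where }\xi(z)=\frac{\kappa A(z)}{z^2+\delta^2A(z)}.
\end{equation*}
The function $\xi$ decreases. By Lemma~\ref{location}\,$(b)$,
$0<z_0<z_j\le1$ for $j=2,3$. As $d_2+d_3>0$ by~\eqref{one},
Equations~\eqref{moments} imply $z_1<z_0$. They also imply that
$\sum d_j(z_j-b)^2$ does not depend on $b$.

We shall use the following \emph{slope test}. Let $\psi_1$ be a number and let
$\psi$ be a function such that $\sigma(z)=(\psi(z)-\psi_1)/(z-z_1)$ decreases
strictly on $[z_0,1]$. Then, by~\eqref{moments},
\begin{equation*}
  d_1\psi_1+\sum_{j\ne1}d_j\psi(z_j)
  =\sum_{j=2,3}d_j(z_j-z_1)\bigl(\sigma(z_j)-\sigma(z_0)\bigr)<0.
\end{equation*}

The next lemma eliminates $\kappa$. Put
\begin{equation*}
  \Theta(b)=\sum d_j(1+\tan^2\beta_j)(z_j-b)^2.
\end{equation*}
If $\abs{\beta_1}=\pi/2$, we allow only $b=z_1$ and read the term of index $1$
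as zero.

\begin{lem}
  \label{kappa}
  If $\Theta(b)\le0$ and $\Theta(b)<\sum d_jh_j^2$, then $\Psi(h,b')<0$ for some
  $b'$.
\end{lem}

\begin{proof}
  As $\xi_j=\kappa\tan^2\beta_j/(1+\delta^2\tan^2\beta_j)$, the Cauchy--Schwarz
  inequality gives
  \begin{equation*}
    \xi_j(f_j+g_j)^2\le\kappa\bigl(f_j^2\tan^2\beta_j+g_j^2/\delta^2\bigr)
  \end{equation*}
  for real $f_j$ and $g_j$, with equality if $g_j=\delta^2f_j\tan^2\beta_j$.
  With our convention, the inequality also holds if $\abs{\beta_j}=\pi/2$ and
  $f_j=0$. Take $f_j=(z_j-b)/\kappa$ and $g_j=-\delta^2(z_j-b'')/\kappa$, where
  $b''$ is chosen to give equality for $j=0$. Then $f_j+g_j=z_j-b'$ with $b'$
  independent of $j$. As $d_0$ is the only negative weight,
  \begin{equation*}
    \sum d_j\bigl(z_j^2+\xi_j(z_j-b')^2\bigr)\le\Theta(b)/\kappa\le\Theta(b)
    <\sum d_jh_j^2.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{key}]
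  Put $\beta=\abs{\beta_1}$ and $\eta=h_1\sgn\beta_1$. Then
  $\eta\in\beta+(\pi/m)\Z$ and $z_1=\eta\cot\beta$. If $m=1$, one of Cases 1, 2
  and 3 below occurs. If $m\ge3$, then $\beta\le\pi/m$. In that event
  $\eta>\beta$ is impossible, as it would give
  $z_1\ge2\beta\cot\beta\ge2\pi/(3\sqrt3)>1$; so Case 1 or Case 4 occurs. In each
  case we verify the hypothesis of Lemma~\ref{form}. We write $y=z-z_1$ and
  $A=A(z)$ for $z\in[z_0,1]$.

  \emph{Case 1: $\eta=\beta<\pi/2$.} Here $z_1>0$ and $h_j^2=A(z_j)$ for all
  $j$, so that $\sum d_jh_j^2\le0$ by the concavity of $A$. By
  Lemma~\ref{kappa}, it suffices to show that
  \begin{equation*}
    \Theta(z_1/2)-\sum d_jh_j^2=\sum d_j\psi(z_j)<0,\quad\text{where }
    \psi(z)=z^2+A\,\Bigl(\frac{z_1^2}{4z^2}-\frac{z_1}z\Bigr).
  \end{equation*}
  We apply the slope test with $\psi_1=\psi(z_1)$. Put
  $v=y/z\in\mathopen]0,1\mathclose[$. Then
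  \begin{align*}
    y^2\sigma'(z)&=\psi(z_1)-\psi(z)+y\psi'(z)\\
    &=y^2+\frac34\bigl(A-yA'-A(z_1)\bigr)
      -A\,\Bigl(\frac{v^2}4+\frac{v^3}2\Bigr)
      +zA'\,\Bigl(\frac{v^2}2+\frac{v^3}4\Bigr).
  \end{align*}
  Lemma~\ref{cot} gives $A-yA'-A(z_1)\le3y^2/5$ and $zA'\le-3z^2$. Therefore
  $\sigma'\le1+9/20-3/2<0$.

  \emph{Case 2: $z_1\le0$ and $\abs\eta\ge\pi/2$.} We use Lemma~\ref{kappa}
  with $b=z_1$. The slope that corresponds to $\Theta(z_1)$ is, with
  $z=\gamma\cot\gamma$,
  \begin{equation*}
    \frac y{\cos^2\gamma}=\frac{2\gamma}{\sin2\gamma}+\frac{\abs{z_1}}{\cos^2\gamma}.
  \end{equation*}
  It increases strictly with $\gamma$, whence $\Theta(z_1)<0$. The slope that
  corresponds to $\Theta(z_1)-\sum d_jh_j^2$ is
  \begin{equation*}
    \sigma(z)=y+\frac{N(z)+\eta^2}y,\quad\text{where }
    N(z)=A\,\Bigl(\frac{2\abs{z_1}}z+\frac{z_1^2}{z^2}\Bigr)\ge0.
  \end{equation*}
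  As $A'\le-1$, we have $N'\le-2\abs{z_1}$ and
  \begin{equation*}
    y^2\sigma'(z)\le y^2-2\abs{z_1}y-\eta^2=z^2-z_1^2-\eta^2<0.
  \end{equation*}

  \emph{Case 3: $\eta\ge\pi$.} Here $z_1\ge0$ and $0<y\le z$. The slope that
  corresponds to $\Psi(h,z_1)=\sum d_j\bigl((1+\xi_j)(z_j-z_1)^2-h_j^2\bigr)$ is
  $\sigma(z)=(1+\xi(z))y+(\eta^2-A)/y$. As $\xi'\le0$ and
  $\xi(z)y^2\le A\le\pi^2/4$,
  \begin{equation*}
    y^2\sigma'(z)\le(1+\xi(z))y^2-yA'+A-\eta^2\le4+2A-\pi^2<0.
  \end{equation*}

  \emph{Case 4: $z_1\le0$ and $\beta\le\pi/3$.} We show that
  $\Psi(0,1)=\sum d_j\xi_j<0$. This amounts to $\sum d_j\zeta_j>0$, where
  \begin{equation*}
    \zeta_j=1-\Bigl(\frac4{3\kappa}-1\Bigr)\xi_j
    =\frac{1-\frac13\tan^2\beta_j}{1+\delta^2\tan^2\beta_j}\ge0.
  \end{equation*}
  For $j\ne1$, the quotient $\zeta_j/z_j$ is the value at
  $\gamma=\abs{\beta_j}$ of
  \begin{equation*}
    \frac{\tan\gamma-\frac13\tan^3\gamma}\gamma\cdot\frac1{1+\delta^2\tan^2\gamma}.
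  \end{equation*}
  The first numerator vanishes at $0$ and is strictly concave, since its
  derivative is $1-\tan^4\gamma$. Both factors are thus nonnegative and strictly
  decreasing on $[0,\pi/3]$. Put $C=\zeta_0/z_0\ge0$. Then $\zeta_j-Cz_j$ is
  zero for $j=0$, nonnegative for $j=1$ and positive for $j=2,3$. Hence
  $\sum d_j\zeta_j=\sum d_j(\zeta_j-Cz_j)>0$.
\end{proof}

\section{Uniqueness of the local minimum}
\label{sec:unique}

According to the mountain pass principle (see \cite{ar73}), two local minima
are separated by a pass. Proposition~\ref{key} leaves only the symmetric
classes as possible passes. There, the two sides of the pass are conjugate and
are identified in $X$. We give the details, since $M$ is not smooth.

\begin{prp}
  \label{connected}
  Under the hypothesis of Proposition~\ref{key}, all the sets
  $\{M\le c\}\subset X$ are connected.
\end{prp}

\begin{proof}
  Suppose first that the moduli are generic. We claim that each point $t$ is
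  either a strict local minimum or has the following property.
  \begin{itemize}
  \item[$(*)$] It is not a local minimum, and all sufficiently near points at
    which $M<M(t)$ belong to one component of $\{M<M(t)\}\subset X$.
  \end{itemize}

  If $t$ is not stationary, apply Lemma~\ref{test}\,$(a)$. Segments in the
  direction $w$ join these points, within $\{M<M(t)\}$, to a small disc around
  $t+s_0w$ on which $M<M(t)$. So $(*)$ holds. By Proposition~\ref{key}, it
  remains to consider a symmetric class $t$, with peaks $\pm\theta$.

  Suppose that $a(\theta)=0$. Then $\theta\in\{0,\pi\}^4$ is the only peak and
  $Q_\theta$ is positive definite on $V$. By the implicit function theorem, $M$
  is smooth near $t$. It has a critical point at $t$ with Hessian
  $w\mapsto-\min_{v\in V}Q_\theta(w+v)$, which is nondegenerate because
  $Q_\theta$ is nondegenerate on $\R^4$. If $t$ is not a strict local minimum,
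  the Morse lemma shows that $\{M<M(t)\}$ is locally either a punctured disc or
  a pair of opposite sectors. Conjugation exchanges the sectors, so that $(*)$
  holds.

  Suppose that $a=a(\theta)\ne0$. Take $w\ne0$ in $V^\perp$ orthogonal to $a$.
  If $B$ is a small closed ball around $0$ in $V$, then for $(s,y)$ near $0$,
  \begin{equation*}
    M(t+sa+yw)=\max(M_+,M_-),\qquad
    M_\pm=\max_{v\in B}\varphi(\pm\theta+sa+yw+v).
  \end{equation*}
  Here $M_+$ decreases strictly and $M_-$ increases strictly with $s$. For small
  $y$ they agree at a unique point $s(y)$, which depends continuously on $y$.
  Their common value $E(y)$ is the minimum of $M$ with respect to $s$.
  Conjugation exchanges the two halves of the curve $y\mapsto(s(y),y)$.

  The function $E$ has no local maximum at a small $y\ne0$. Otherwise
  $(s(y),y)$ would be neither symmetric nor a strict local minimum, and hence
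  not stationary. Lemma~\ref{test}\,$(a)$ would give a direction of descent
  $(w_1,w_2)$. Starting from the point of the curve with ordinate
  $y-\eps w_2$, we would get $E(y)<E(y-\eps w_2)$ for all small $\eps>0$, a
  contradiction. It follows that $E$ is strictly monotone on some interval
  $[0,y_0]$. If it increases, $t$ is a strict local minimum. If it decreases,
  each nearby point with $M<M(t)$ is joined, by varying $s$, to one of the two
  halves of the curve, and $(*)$ holds. The claim is proved.

  Now suppose that $t'$ and $t''$ lie in different components of $\{M\le c\}$.
  As a decreasing intersection of compact connected sets is connected, there is
  a least $c^*>c$ such that they lie in the same component $C$ of
  $\{M\le c^*\}$. Let $U$ be the component of the open set $\{M<c^*\}$ that
  contains $t'$, and let $U'$ be the union of the other components. Then
  $t''\in U'$, since a path from $t'$ to $t''$ in $U$ would contradict the
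  minimality of $c^*$. The set $C$ has no isolated point, so it contains no
  strict local minimum of value $c^*$. By the claim,
  $C\subset\overline U\cup\overline{U'}$. Hence there is a point in
  $\overline U\cap\overline{U'}$. It has value $c^*$ and violates the claim.

  For general moduli, take generic moduli that satisfy the hypothesis and whose
  function $\tilde M$ is within $\eps$ of $M$. Then
  \begin{equation*}
    \{M\le c\}\subset\{\tilde M\le c+\eps\}\subset\{M\le c+2\eps\}.
  \end{equation*}
  Two disjoint open sets that disconnect the first set would, for small $\eps$,
  cover the third and disconnect the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,$(a,b)$]
  By Lemma~\ref{max} and Remark~\ref{trinomial}, we need only consider local
  minima for $n=4$. A strict local minimum $t$ is isolated in the connected set
  $\{M\le M(t)\}$, and is therefore the unique global minimum point in $X$. A
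  local minimum that is not strict is a limit of other points with the same
  value. Infinitely many of these are local minima and not symmetric. They are
  stationary by Lemma~\ref{test}\,$(a)$ and strict by Proposition~\ref{key},
  which is absurd. So there is exactly one local minimum point in $X$.

  To construct the path, we use the triangulation of functions
  \cite[Chapter~4]{co00}: a continuous semialgebraic function on a compact
  semialgebraic set is affine on each simplex of a suitable finite
  triangulation. This applies to $M$ on $\T^n\subset\R^{2n}$. A point that is
  not a solution is not a local minimum, so it lies in a simplex that has a
  vertex of smaller value. Move to this vertex along a segment and repeat. The
  process ends at a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
  By Carath\'eodory's theorem in the plane $V^\perp$, the condition says that
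  $t$ is stationary. It is necessary by Lemma~\ref{test}\,$(a)$, and sufficient
  by Proposition~\ref{key} and Theorem~\ref{main}.
\end{proof}

\section{The exceptional spectra}
\label{sec:exc}

We add a small fourth term to a trinomial close to one that attains its maximum
modulus with multiplicity $4$. Such trinomials were identified in
\cite[Theorem~7.1]{ne08}.

\begin{proof}[Proof of Theorem~\ref{main}\,$(c)$]
  Let $\Lambda$ be the set~\eqref{exc}. For small $\eps>0$, put
  \begin{gather*}
    R_0=\frac{(k-1)\eps}{\sin(\eps/2)},\qquad
    R_1=\frac{k\eps}{\sin(3\eps/2)},\qquad
    R_2=\frac{\eps}{\sin((2k-1/2)\eps)},\\
    P(x,s)=R_0+R_1\ei{2x}-R_2\ei{(s+2kx)},\qquad
    T(x)=P(x,s)+\iu\eps^4\eta\,\ei{(u+lx)},
  \end{gather*}
  where $\eta>0$ is a second small parameter. The torus $\T^4/H$ is
  parametrised by $s$ modulo $2\pi$ and $u$ modulo $\pi$. We take
  $\abs s\le\pi$ and $\abs u\le\pi/2$. Let $t^\circ$ be the symmetric class
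  $s=u=0$.

  \emph{The trinomial.} The $R_j$ extend analytically to $\eps=0$. There they
  satisfy $1/R_2=k^2/R_1+(k-1)^2/R_0$, so that
  $\abs{P(0,0)}^2-\abs{P(x,0)}^2$ equals
  \begin{equation*}
    4R_2R_0\bigl(k^2\sin^2x-\sin^2kx\bigr)
    +4R_2R_1\bigl((k-1)^2\sin^2x-\sin^2(k-1)x\bigr).
  \end{equation*}
  This is positive for $0<\abs x\le\pi/2$ and has a zero of order exactly $4$
  at $0$. For $\eps>0$, the function $\emi{x/2}P(x,0)$ is real at $x=\pm\eps$
  and its derivative is purely imaginary there, so that $\pm\eps$ are critical
  points of $\abs{P(x,0)}^2$. As the latter is an analytic function of $x^2$
  and $\eps$,
  \begin{equation*}
    \abs{P(\eps,0)}^2-\abs{P(x,0)}^2=(x^2-\eps^2)^2C(x,\eps),
  \end{equation*}
  with $C$ analytic and positive for $\abs x\le\pi/2$ and $\eps$ near $0$.

  \emph{Rescaling.} Put $x=\eps\chi$, $s=\eps^3S$, $y=\eta\sin u$ and
  $w=\eps\eta\cos u$, and let
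  \begin{equation*}
    U=\eps^{-4}\bigl(\abs{P(x,s)}^2-\abs{P(\eps,0)}^2\bigr),\qquad
    Z=2\sgn(l)\,\overline{P(x,s)}\,\ei{lx}.
  \end{equation*}
  Translation by $\pi$ fixes $P$ and changes the sign of the fourth term of
  $T$. So
  \begin{equation*}
    G:=\eps^{-4}\bigl(M^2-\eps^8\eta^2-\abs{P(\eps,0)}^2\bigr)
    =\max_{\abs\chi\le\pi/(2\eps)}\bigl(U+\abs{y\re Z+w\im Z/\eps}\bigr).
  \end{equation*}
  The substitution $(x,s)\mapsto(-x,-s)$ conjugates $P$ and $Z$. It follows
  that $U$, $\re Z$ and $\im Z/\eps$ are analytic in $(\chi,S,\eps)$, with
  values at $\eps=0$
  \begin{equation*}
    U=-C_1(\chi^2-1)^2+C_2S\chi,\qquad\re Z=C_3\sgn l,\qquad
    \im Z/\eps=C_3\abs{l-1/2}\chi.
  \end{equation*}
  Here $C_1=C(0,0)$, $C_2=4R_2(kR_0+(k-1)R_1)$ and $C_3=2P(0,0)$ are positive;
  we have used $\partial_xP(0,0)=\iu P(0,0)/2$ at $\eps=0$. Let
  $W(S,y,w)=W(S,y,w;\eps)$ be the maximum of $U+y\re Z+w\im Z/\eps$ for $\chi$
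  near $1$. By the implicit function theorem, $W$ is analytic near
  $0\in\R^4$, with $\partial_SW>0$, $\partial_wW>0$ and
  \begin{equation}
    \label{W}
    W(S,y,0;0)=C_2S+\frac{C_2^2}{16C_1}S^2+O(S^3)+C_3y\sgn l.
  \end{equation}

  On the whole range of $\chi$, the function $Z$ is bounded, and
  \begin{equation*}
    U=-(\chi^2-1)^2C(\eps\chi,\eps)+O\bigl(\abs S(1+\abs\chi)\bigr)
    \qquad(\abs S\le1).
  \end{equation*}
  Fix a small $S_0>0$. If $\abs S\le S_0$ and $\eps$ and $\eta$ are small, the
  maximum that defines $G$ is therefore attained near $\chi=\pm1$, and
  \begin{equation}
    \label{four}
    G=\max\bigl(W(S,y,w),\,W(-S,-y,w),\,W(S,-y,-w),\,W(-S,y,-w)\bigr).
  \end{equation}

  The first two entries agree for a unique $S=S^*(y,w,\eps)$, which is analytic
  and odd in $y$. Their common value is even in $y$, so it is an analytic
  function $F(y^2,w,\eps)$. By~\eqref{W}, $\partial_1F(0)=C_3^2/(16C_1)>0$, and
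  $\partial_2F(0)=\partial_wW(0)>0$. Put
  \begin{equation*}
    E(c)=F\bigl(\eta^2(1-c^2),\eps\eta c,\eps\bigr)\qquad(0\le c\le1).
  \end{equation*}
  Then $G\ge E(\cos u)$ for $\abs S\le S_0$, and the inequality is strict
  unless $S=S^*$. Near $t^\circ$, the last two entries in~\eqref{four} are
  smaller than the first two, so that equality does hold for $S=S^*$.
  Furthermore, for all small $\eps,\eta>0$,
  \begin{equation*}
    E''=-2\eta^2\partial_1F+O\bigl(\eta^2(\eta+\eps)^2\bigr)<0,\qquad
    E'(1)=\eta(\eps\,\partial_2F-2\eta\,\partial_1F).
  \end{equation*}
  We obtain the following alternative. If $E'(1)\ge0$, then $t^\circ$ is not a
  local minimum, by strict concavity. If $E'(1)<0$, then $t^\circ$ is the only
  minimum point of $M$ in a neighbourhood that may be kept fixed while $\eta$
  varies slightly.

  \emph{Choice of the parameters.} Fix a small $\eta_0>0$ and let first
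  $\eta=\eta_0$. As $\eps\to0$, $E(1)$ tends to $0$ and $E(0)$ has a positive
  limit. By concavity, $E\ge E(1)$ on $[0,1]$ for small $\eps$. By
  Remark~\ref{trinomial}, $\max_x\abs{P(x,s)}$ increases with
  $\abs s=\pi-\tau$. For $\abs S\ge S_0$ we thus have
  $G\ge W(S_0,0,0;\eps)$, which also has a positive limit. We may therefore fix
  $\eps>0$ such that $t^\circ$ solves Problem~\ref{problem} for $\eta=\eta_0$.

  If $\eta$ is small with respect to $\eps$, then $E'(1)>0$ and $t^\circ$ is not
  a solution. So there is a least $\eta_*\in\mathopen]0,\eta_0]$ for which
  $t^\circ$ is a solution. By the alternative, $E'(1)<0$ at $\eta_*$. For $\eta$
  slightly less than $\eta_*$, the class $t^\circ$ is then a strict local
  minimum that is not global, and the solutions stay outside a fixed
  neighbourhood of $t^\circ$. A limit point of these solutions, as $\eta$
  increases to $\eta_*$, is a second solution for $\eta=\eta_*$.
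\end{proof}

\begin{rem}
  \label{five}
  If $M$ has a strict local minimum that is not global, then it still has a
  local minimum that is not global after terms with sufficiently small moduli
  are added. So Theorem~\ref{main}\,$(a)$ fails for every spectrum with an
  exceptional subset. In particular, it holds for $n\ge3$ consecutive integers
  if and only if $n\le4$. We do not know whether it holds for any spectrum with
  five or more elements.
\end{rem}

\section{Real signs}
\label{sec:signs}

\begin{prp}
  \label{notreal}
  Let $n=4$. For generic moduli near $(1,1,1,1)$, no symmetric class is a local
  minimum of $M$.
\end{prp}

\begin{proof}
  Let first $r=(1,1,1,1)$ and let $\theta$ be a peak of some $t$. We claim that
  $Q_\theta$ is positive definite on $a(\theta)^\perp$. This is clear if all
  $\cos\theta_j$ are positive, so suppose that $\cos\theta_0\le0$. As $\abs T$
  is not constant, Parseval's formula gives $\sum\cos\theta_j>2$. The number
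  $c=\cos\theta_1+\cos\theta_2+\cos\theta_3-2$ thus satisfies
  $\abs{\cos\theta_0}<c\le\cos\theta_j$ for $j\ge1$, and
  \begin{equation*}
    \sum_{j\ge1}\frac{\sin^2\theta_j}{\cos\theta_j}
    \le\Bigl(1+\frac1c\Bigr)\sum_{j\ge1}(1-\cos\theta_j)
    =\frac{1-c^2}c<\frac{\sin^2\theta_0}c.
  \end{equation*}
  If $a(\theta)\cdot u=0$, the Cauchy--Schwarz inequality yields
  $cu_0^2\le\sum_{j\ge1}u_j^2\cos\theta_j$, and the claim follows. By
  compactness, it remains true for all moduli near $(1,1,1,1)$.

  Take such moduli, generic, and let $t$ be symmetric with peaks $\pm\theta$.
  Choose $w\notin V$ orthogonal to $a(\theta)$. For small $s\ne0$, a peak of
  $t+sw$ has the form $\pm\theta+sw+v$ with $v\in V$ small. As $sw+v$ is a small
  nonzero vector of $a(\theta)^\perp$, the claim gives $M(t+sw)<M(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{signs}]
  Give four of the frequencies moduli as in Proposition~\ref{notreal}. The
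  minimum of $M$ is then less than its minimum over real signs. This strict
  inequality persists if these moduli vary slightly and the other frequencies
  receive small moduli.

  Suppose that $t$ is a solution for all moduli. By continuity, its restriction
  to any three frequencies is a solution for these, and is symmetric by
  Remark~\ref{trinomial}. The congruences $(\la_j-\la_0)x=2(t_j-t_0)$ modulo
  $2\pi$ are therefore pairwise compatible. Their sets of solutions are cosets
  of finite subgroups of $\T$, so they have a common point by the Chinese
  remainder theorem. Hence $t$ is symmetric, contrary to the first part.
\end{proof}

\section{The real and complex unconditional constants}
\label{sec:const}

By rotation and translation invariance, $\SC(\Lambda)$ and $\SR(\Lambda)$ are
the maxima of $\sum\abs{\hat f(\la)}$ and of $\sum\abs{\re\hat f(\la)}$ over the
polynomials $f$ with spectrum in $\Lambda$ and $\max\abs f\le1$. In the second
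case, we may replace $f(x)$ by $(f(x)+\overline{f(-x)})/2$, which has real
coefficients. Thus $1/\SC(\Lambda)$ is the infimum of $M(t)$ over all $t$ and
all moduli of sum $1$, and $1/\SR(\Lambda)$ is the same infimum restricted to
symmetric $t$.

\begin{proof}[Proof of Theorem~\ref{constants}\,$(a)$]
  Take the frequencies $0$, $N$, $(N+1)(2N-1)$ and $-N(2N-1)$, in this order,
  with $N$ large. Then $V$ is the kernel of
  \begin{equation*}
    \Pi=\begin{pmatrix}2N+1&0&-N&-N-1\\1&2N-1&-N&-N\end{pmatrix}
    =N\begin{pmatrix}2&0&-1&-1\\0&2&-1&-1\end{pmatrix}+O(1).
  \end{equation*}
  The columns of $\Pi$ generate $\Z^2$, so that $\Pi$ identifies $\T^4/H$ with
  $\T^2$. Every class has a representative of size $O(1/N)$, and the four
  symmetric classes have representatives
  $\frac\pi{4N}(\pm1,\pm1,-1,-1)+O(N^{-2})$. Therefore
  \begin{equation*}
    1/\SR(\Lambda)\ge1-\frac{\pi^2+o(1)}{32N^2}.
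  \end{equation*}

  Now let $r=(1/3,1/3,1/6,1/6)$ and $\Pi t=(2\pi/3,-2\pi/3)$. As
  $M(t)\ge1-O(N^{-2})$, a peak $\theta\in[-\pi,\pi]^4$ has size $O(1/N)$. The
  three numbers $2N\theta_0$, $2N\theta_1$ and $N(\theta_2+\theta_3)$ are then at
  mutual distances at least $2\pi/3-o(1)$, so that the sum of their squares is
  at least $8\pi^2/9-o(1)$. This sum is at most $12N^2\sum r_j\theta_j^2$.
  Hence
  \begin{equation*}
    1/\SC(\Lambda)\le\varphi(\theta)\le1-\frac{\pi^2-o(1)}{27N^2}.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{constants}\,$(b)$]
  The upper bound is Seigner's inequality. For the lower bound, all integrals
  refer to the normalised measure on $\T$. Let $\sigma_N$ be the maximum of
  $\sum\abs{\hat g(\nu)}\big/\int\abs g$ over the nonzero polynomials $g$ with
  spectrum in $N$ consecutive integers. Then $\sigma_N\le N$, and Fej\'er
  kernels show that $\sigma_N\ge N/2$.

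  Let $\eps>0$ and put
  \begin{equation*}
    \gamma_B(y)=\max_\alpha\frac1B\sum_{b=0}^{B-1}\abs{\cos(\alpha-by)}.
  \end{equation*}
  By Weyl's theorem, $\gamma_B(y)\to2/\pi$ if $y/\pi$ is irrational. Choose $B$
  with $\int\gamma_B\le2/\pi+\eps$. Next choose a Fej\'er kernel $\Phi$, of
  degree $L$, with $4B\int\Phi(x)\abs{\ei x-1}\,\mathrm dx\le\eps$. As
  $\sigma_N$ grows only linearly, there is $N\ge B$ with
  $\sigma_{N+2L}\le(1+\eps)\sigma_N$. Let
  \begin{equation*}
    \Lambda=\{\nu+D^j:0\le\nu<N,\ 1\le j\le J\},
  \end{equation*}
  where first $J$ and then $D$ are taken large. A polynomial with spectrum in
  $\Lambda$ has the form $f(x)=\sum_jg_j(x)\ei{D^jx}$, where the $g_j$ have
  spectrum in $\{0,\dots,N-1\}$. Given $x$ and angles $\omega_j$, successive
  corrections of size at most $\pi/D^j$ produce $x'=x+O(1/D)$ with
  $D^jx'=\omega_j+O(1/D)$ modulo $2\pi$ for all $j$. With Bernstein's
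  inequality, this shows that for large $D$ and all such $f$,
  \begin{equation}
    \label{kron}
    \max\abs f\le\max\sum\nolimits_j\abs{g_j}\le(1+\eps)\max\abs f.
  \end{equation}

  Let $g$ realise $\sigma_N$ and take $g_j(x)=g(x+2\pi j/J)$. For large $J$, we
  have $\sum_j\abs{g_j}\le(1+\eps)J\int\abs g$ everywhere. Hence
  $\SC(\Lambda)\ge\sigma_N/(1+\eps)$.

  Now let $g$ be any polynomial with spectrum in $\{0,\dots,N-1\}$ and put
  $g^y(x)=g(x)\Phi(x-y)$, so that $g=\int g^y\,\mathrm dy$. For $0\le b<B$,
  \begin{equation*}
    \bigl\lvert\widehat{g^y}(\nu+b)-\emi{by}\widehat{g^y}(\nu)\bigr\rvert
    \le B\int\abs{g^y(x)}\,\abs{\ei{(x-y)}-1}\,\mathrm dx=:\Delta(g,y).
  \end{equation*}
  The spectrum of $g^y$ lies in $N+2L$ consecutive integers. Consequently
  \begin{align*}
    \sum_{\nu=0}^{N-1}\abs{\re\widehat{g^y}(\nu)}
    &\le\sum_{\nu=1-B}^{N-1}\frac1B\sum_{b=0}^{B-1}\abs{\re\widehat{g^y}(\nu+b)}\\
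    &\le\gamma_B(y)\,\sigma_{N+2L}\int\abs{g^y}+2N\Delta(g,y).
  \end{align*}
  If $\sum_j\abs{g_j}\le1$ everywhere, then $\sum_j\int\abs{g_j^y}\le1$ and
  $\sum_j\Delta(g_j,y)\le\eps/4$ for every $y$. Sum over $j$, integrate in $y$
  and use~\eqref{kron}:
  \begin{equation*}
    \SR(\Lambda)\le(1+\eps)\bigl((2/\pi+\eps)(1+\eps)+\eps\bigr)\sigma_N.
  \end{equation*}
  As $\eps$ is arbitrary, the proof is complete.
\end{proof}

\begin{rem}
  On the Cantor group, the quotient $\pi/2$ is attained by the Rademacher
  functions, because every change of signs is a translation there; see
  \cite{se97}. For the elementary $3\times3$ matrices under the operator norm,
  Neuwirth \cite{ne06} found the two constants to be $5/3$ and $\sqrt3$.
  Neither example consists of characters of the circle.
\end{rem}

\begin{sloppypar}
  \noindent\textit{Keywords.} Trigonometric quadrinomial, maximum modulus,
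  Mandel$'$shtam problem, local minimum, Sidon constant, unconditional constant.
\end{sloppypar}
\medskip

\noindent
2020 \textit{Mathematics Subject Classification.} Primary 42A05, 30C10;
Secondary 42A55, 46B15, 49K35.

\end{document}
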